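\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\susc}{\mathcal{S}}
\newcommand{\fam}{\mathcal{F}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title[The Fredrickson-Andersen model on polluted lattices]{A Short Proof of the Infection Time Bounds for the Fredrickson-Andersen Model on Polluted $\zz^2$ and $\zz^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Fredrickson and Andersen \cite{FA} proposed facilitated spin models as a description of glassy slowdown. In the two-spin facilitated model (FA2f), a site may refresh its state only when at least two of its neighbors are infected. It is a basic example of a kinetically constrained model (KCM). Its monotone version, in which sites never heal, is two-neighbor bootstrap percolation (BP).

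On the homogeneous lattice the time scales of both processes are well understood (see \cite{AL,CMRT,MT,HMT} and the book \cite{HT}). On the polluted lattice a random set of sites can never be infected. There, BP was studied by Gravner and McDonald \cite{GM} in two dimensions and by Gravner and Holroyd \cite{GH} in higher dimensions. Following work of Shapira \cite{Sh} on random constraints, Shapira and Slivken \cite{SS} bounded the time that the stationary FA2f model takes to infect the origin of polluted $\zz^2$ and $\zz^3$.

We give a new proof of their two theorems. The original proof, the only one we know of, constructs the necessary moves by hand. In $\zz^3$ it imports the bricks and sails of \cite{GH}, passes the infection between differently oriented sails, and uses a further cycle of bricks to clean up. Two observations make all of this unnecessary. First, on a two-dimensional surface, any site that BP can infect in a region of diameter $L$ can also be infected by the KCM, with only $O(L)$ extra infections at a time. So it is enough to study BP. Second, in $\zz^3$ a single surface suffices: on the boundary of a down-set, a hexagonal droplet grows in all six directions for the same reason.

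\section{Model, notation and main result}

Let $d\in\{2,3\}$. In the environment $\omega$, whose law is $\nu$, each site of $\zz^d$ is independently \emph{immune} with probability $\pi$ and \emph{susceptible} otherwise. The set of susceptible sites is $\susc$. We identify a configuration with its set $\eta\subseteq\susc$ of infected sites. Under the equilibrium measure $\mu$, susceptible sites are infected independently with probability $q$.

For $x\in\susc$, let $c_x(\eta)=1$ if at least two neighbors of $x$ are in $\eta$, and $c_x(\eta)=0$ otherwise. In the FA2f dynamics each $x\in\susc$ is resampled at rate $c_x(\eta)$, becoming infected with probability $q$ and healthy with probability $1-q$. This process is reversible with respect to $\mu$. Write $\eta^x$ for $\eta$ with the state of $x$ flipped, and $\nabla_xf(\eta)=f(\eta^x)-f(\eta)$. The generator $\mathcal L$ has Dirichlet form
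\[
\mathcal D f=-\mu(f\mathcal Lf)=q(1-q)\sum_{x\in\susc}\mu\bigl(c_x(\nabla_xf)^2\bigr).
\]
For fixed $\omega$, we denote by $\pp_\eta$ and $\pp_\mu$ the laws of the process started from $\eta$ and from $\mu$. The quantity of interest is
\[
\tau_0=\inf\{t\ge0:\ 0\in\eta(t)\}.
\]
Throughout, $q\le1/2$, $\norm{\cdot}$ is the $\ell^\infty$ norm, and $C,c$ are positive absolute constants that may change from line to line.

\begin{thm}\label{thm:z2}
Let $d=2$. For every $a>0$ there is $K=K(a)$ such that, with $\nu$-probability at least $1-K\pi q^{-2}\log^2(1/q)$,
\begin{equation}\label{eq:main}
\pp_\mu\Bigl(\tau_0>e^{Kq^{-1}\log^2(1/q)}\Bigr)\le q^a.
\end{equation}
Also, $\sup_\omega\pp_\mu(\tau_0<e^{cq^{-1}})\to0$ as $q\to0$.
\end{thm}

\begin{thm}\label{thm:z3}
Let $d=3$. There is a set $G$ of environments, not depending on $q$, with $\nu(G)\ge1-C\pi$ and the following property. For every $a>0$ there is $K=K(a)$ such that \eqref{eq:main} holds for all $\omega\in G$ and all $q\le1/2$. Also, $\sup_\omega\pp_\mu(\tau_0<e^{cq^{-1/2}})\to0$ as $q\to0$.
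\end{thm}

\begin{rem}
These statements contain the two main theorems of \cite{SS}. Fix $\varepsilon>0$, take $a=\varepsilon/12$, and let $q$ be small, as it is there. For $d=2$ and $\pi<q^{2+\varepsilon}$ we obtain
\[
\pp_\mu\bigl(\tau_0>e^{q^{-1-\varepsilon}}\bigr)\le3q^{\varepsilon/12}
\]
with $\nu$-probability at least $1-5q^{\varepsilon/6}$. For $d=3$ the left side is $o(1)$ on a set of environments whose probability tends to $1$ as $\pi\to0$, uniformly in $q$. The lower bounds are the same as in \cite{SS}. (The minus signs in front of the exponents in the arXiv statements are misprints.)
\end{rem}

\begin{rem}
We keep the general strategy of \cite{SS}, which goes back to \cite{CMRT,MT}: a rare droplet is brought to the origin along a path of good blocks, and a Dirichlet form estimate turns this into a bound on $\tau_0$. For Dirichlet forms and hitting times see also \cite{ADP,Sh}. Lemma \ref{lem:pebble} is the separator strategy of Lipton and Tarjan \cite{LT} for pebbling planar graphs, played in Bennett's reversible pebble game \cite{Be}.

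Our surface is built by the duality method of Lipschitz percolation \cite{DDGHS}. Gravner and Holroyd \cite{GH} brought this method to polluted BP, and growth layer by layer and sprinkling also appear in their paper. On their surface a finite nucleus does not grow indefinitely, which is why they need several orientations. For BP on the tiles of an unpolluted rhombus tiling, see \cite{ELT}. The lower bounds follow the usual bottleneck argument \cite[Section 5.3.1]{HT}. Apart from the construction of the process, we quote only two elementary facts, stated in the proofs of Lemmas \ref{lem:peierls} and \ref{lem:lower}.
\end{rem}

\section{Preparation}

In this section $\omega$ is fixed. A \emph{legal path} is a finite sequence of configurations in which consecutive terms are equal or differ at one site $x$ with $c_x=1$. A legal path remains legal if it is reversed, or if a fixed subset of $\susc$ is added to all its terms.

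\begin{lem}\label{lem:time}
Let $\fam$ be a finite family of subsets of $\susc$, each of size at most $m$. Let $E$ be the set of $\eta$ from which some legal path leads to a configuration containing $0$, using only configurations $\eta\cup S$ with $S\in\fam$. Then for all $t>0$,
\[
\pp_\mu(\tau_0>t)\le\mu(E^c)+m|\fam|\,q^{-m}(qt)^{-1/2}.
\]
\end{lem}

\begin{proof}
The event $E$ depends on finitely many sites, so by finite speed of propagation it suffices to treat the dynamics in a large finite box with healthy boundary. Let $f(\eta)=\pp_\eta(\tau_0>t)$ and $g=\mathbf 1_{\{0\notin\eta\}}$. Then $f=e^{-t\mathcal H}g$, where $\mathcal H=-g\mathcal L$ is symmetric and nonnegative on the functions in $L^2(\mu)$ that vanish when $0\in\eta$. Hence
\[
\mathcal Df=\mu\bigl(g\,\mathcal He^{-2t\mathcal H}g\bigr)\le\sup_{\lambda\ge0}\lambda e^{-2t\lambda}\le\frac1{2t}.
\]
By Cauchy-Schwarz, $\mu(c_x|\nabla_xf|)\le(qt)^{-1/2}$ for every $x$.

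For $\eta\in E$, take a path as in the statement with no repeated configuration. Its steps are distinct pairs $\{\eta\cup S,(\eta\cup S)^x\}$ with $x\in S\in\fam$, and $f$ vanishes at its end. Therefore
\[
f(\eta)\le\sum_{S\in\fam}\sum_{x\in S}\bigl(c_x|\nabla_xf|\bigr)(\eta\cup S).
\]
The law of $\eta\cup S$ is $\mu$ conditioned on an event of probability $q^{|S|}$, so each term has mean at most $q^{-m}(qt)^{-1/2}$. On $E^c$ we use $f\le1$.
\end{proof}

We now produce legal paths from BP. For finite $\Lambda\subseteq\susc$, let $[\xi]_\Lambda$ be the configuration obtained from $\xi$ by infecting sites of $\Lambda$ with two infected neighbors for as long as possible. We say that $A$ can be \emph{added to $\xi$ in $\Lambda$ at cost $m$} if a legal path leads from $\xi$ to $\xi\cup A$ using only configurations $\xi\cup S$ with $S\subseteq\Lambda$ and $|S|\le m$.

\begin{defn}
A \emph{sheet} is a set $\Sigma\subseteq\zz^d$ containing $0$, together with a bijection $p:\Sigma\to\zz^2$ such that $p(0)=0$ and $\norm{p(x)-p(y)}=1$ whenever $x,y\in\Sigma$ are neighbors.
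\end{defn}

\begin{lem}\label{lem:pebble}
Let $\Lambda$ be a set of susceptible sites of a sheet, with $p(\Lambda)$ contained in a square of $s\times s$ points. Then every finite $A\subseteq[\xi]_\Lambda$ can be added to $\xi$ in $\Lambda$ at cost $24s+|A|$.
\end{lem}

\begin{proof}
We may add the sites of $A$ one after another and enlarge the square. So it suffices to show that, when $s=2^k-1$, any single $x\in[\xi]_\Lambda$ can be added at cost $12\cdot2^k$. We use induction on $k$. There is nothing to prove if $x\in\xi$, which is always the case for $k=0$.

Let $X$ be the set of sites of $\Lambda$ that project to the middle row or the middle column of the square, so $|X|<2^{k+1}$. The rest of $\Lambda$ splits into four parts $\Lambda_1,\dots,\Lambda_4$ with no edges between them, each projecting into a square of side $2^{k-1}-1$.

Run BP in $\Lambda$, one site at a time, until $x$ is infected. Let $x_1,\dots,x_n=x$ be the sites of $X\cup\{x\}$ that it infects, in order, so $n\le2^{k+1}$. Let $y_j,z_j$ be two neighbors of $x_j$ that are already infected when its turn comes. The four parts interact only through $X$. Hence each of $y_j,z_j$ belongs to $[\xi\cup\{x_1,\dots,x_{j-1}\}]_{\Lambda_i}$ for some $i$. We can therefore add the sites
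\[
y_1,z_1,x_1,\ \dots,\ y_n,z_n,x_n
\]
in this order, each at cost $6\cdot2^k$: we use the induction hypothesis for $y_j$ and $z_j$, and a single flip for $x_j$. Now retrace this whole path backwards, keeping $x$ infected. We end at $\xi\cup\{x\}$, and the total cost is at most $6\cdot2^k+3n\le12\cdot2^k$.
\end{proof}

The next lemma is a Peierls argument, arranged so that the environment and the configuration can be treated separately. A \emph{$*$-path} in $\zz^2$ is a path whose steps have $\ell^\infty$ norm $1$.

\begin{defn}
A set $B\subseteq\zz^2$ is \emph{heavy} if, for some $n\ge1$, it contains at least half of the points of a self-avoiding $*$-path with $n$ points that starts in $\{0,\dots,n-1\}\times\{0\}$.
\end{defn}

\begin{lem}\label{lem:peierls}
\textup{(a)} If neither $B_1$ nor $B_2$ is heavy, then some infinite self-avoiding nearest-neighbor path from $0$ avoids $B_1\cup B_2$.

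\textup{(b)} Let $B$ be random, with $\pp(V\subseteq B)\le\delta^{|V|}$ for every finite $V$ whose points are at mutual distances greater than $14$. Then $\pp(B\text{ is heavy})\le C\delta$.
\end{lem}

\begin{proof}
(a) We use planar duality \cite[Chapter 2]{Ke}: if there is no such path, then $B_1\cup B_2$ contains either $0$ or a $*$-circuit surrounding $0$. A circuit of this kind with $n$ points meets $\{0,\dots,n-1\}\times\{0\}$. In both cases one of $B_1,B_2$ is heavy.

(b) There are at most $n8^n$ relevant paths with $n$ points, and each has $2^n$ subsets. A subset of size at least $n/2$ contains $\lceil n/1682\rceil$ points at mutual distances greater than $14$, as $1682=2\cdot29^2$. So the probability is at most $\sum_{n\ge1}n16^n\delta^{\lceil n/1682\rceil}$. This is at most $C\delta$ when $\delta$ is below an absolute constant, and otherwise the claim is trivial.
\end{proof}

Fix a sheet $\Sigma$ and an integer $L\ge2$. For $v\in\zz^2$ put
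\[
\Sigma_v(r)=\{x\in\Sigma:\norm{p(x)-9Lv}\le r\},\qquad\Lambda_v=\Sigma_v(28L).
\]
We call $v$ \emph{polluted} if the block $\Lambda_v$ contains an immune site.

\begin{defn}
The sheet is \emph{$L$-spreading} if each $\Lambda_v$ has a list of at most $100L$ subsets, called \emph{gates}, each with at least $L$ sites, with the following property. If $v$ is not polluted and $\xi$ contains $\Sigma_v(4L)$ and meets every gate of $\Lambda_v$, then $\Sigma_v(13L)\subseteq[\xi]_{\Lambda_v}$.
\end{defn}

\begin{prop}\label{prop:sheet}
If there is an $L$-spreading sheet for which the set of polluted $v$ is not heavy, then
\[
\pp_\mu\bigl(\tau_0>(L/q)^{CL}\bigr)\le CLe^{-qL/2}.
\]
\end{prop}

\begin{proof}
Our droplets are the rings $R_v=\Sigma_v(4L)\setminus\Sigma_v(4L-1)$. They are disjoint and have $32L$ sites each. Couple $\eta\sim\mu$ with two independent configurations $\eta',\eta''$ of density $q/2$ so that $\eta'\cup\eta''\subseteq\eta$.

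Let $B_1$ be the set of polluted $v$, and let $B_2$ be the set of unpolluted $v$ for which $\eta'$ misses a gate of $\Lambda_v$. Call $v$ \emph{good} if it is in neither set. The blocks $\Lambda_v,\Lambda_w$ are disjoint when $\norm{v-w}>14$, so Lemma \ref{lem:peierls}(b) applies to $B_2$ with $\delta=100Le^{-qL/2}$. By part (a), with probability at least $1-C\delta$ there is a self-avoiding nearest-neighbor path $0=v_0,v_1,\dots,v_N$ of good points, where $N=\lceil L(2/q)^{32L}\rceil$. Choose this path as a function of $\eta'$. Given $\eta'$, the probability that $\eta''$ contains none of $R_{v_1},\dots,R_{v_N}$ is
\[
\bigl(1-(q/2)^{32L}\bigr)^N\le e^{-L}.
\]
So, outside an event of probability $CLe^{-qL/2}$, the path exists and $\eta=\eta\cup R_{v_j}$ for some $1\le j\le N$. Assume that this holds.

Let $v$ be good. A site of $\Lambda_v\setminus\Sigma_v(4L)$ has no neighbor in $\Sigma_v(4L-1)$, so for BP outside $\Sigma_v(4L)$ the ring is as useful as all of $\Sigma_v(4L)$. Since the sheet is spreading,
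\begin{equation}\label{eq:ring}
\Sigma_v(13L)\setminus\Sigma_v(4L)\subseteq[\eta\cup R_v]_{\Lambda_v}.
\end{equation}
The left side contains $R_w$ for each nearest neighbor $w$ of $v$. By Lemma \ref{lem:pebble}, $R_w$ can be added to $\eta\cup R_v$ in $\Lambda_v$ at cost $1400L$. If $w$ is good too, the same holds with $v$ and $w$ exchanged. Following the first path and then the reverse of the second gives a legal path
\[
\eta\cup R_v\ \longrightarrow\ \eta\cup R_v\cup R_w\ \longrightarrow\ \eta\cup R_w.
\]
In this way we move from $\eta=\eta\cup R_{v_j}$ to $\eta\cup R_{v_1}$. For $v=v_1$ the left side of \eqref{eq:ring} contains the origin, and one more use of Lemma \ref{lem:pebble} infects it.

Every configuration we used is $\eta\cup S$, where $S$ is a set of at most $m=1500L$ susceptible sites in a single block $\Lambda_v$ with $\norm v\le N$. The family $\fam$ of all such sets satisfies
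\[
|\fam|\le(2N+1)^2\bigl((56L+1)^2+1\bigr)^m\le(L/q)^{CL}.
\]
Apply Lemma \ref{lem:time} with $t=(L/q)^{CL}$ and $C$ large enough that its last term is at most $e^{-L}$.
\end{proof}

Given $a>0$, we will use the proposition with
\begin{equation}\label{eq:L}
L=\lceil bq^{-1}\log(1/q)\rceil,
\end{equation}
where $b=b(a)\ge2$ is so large that $CLe^{-qL/2}\le q^a$ for all $q\le1/2$. Its conclusion then implies \eqref{eq:main}.

We finish this section with the lower bounds.

\begin{lem}\label{lem:lower}
As $q\to0$, $\sup_\omega\pp_\mu\bigl(\tau_0\le\exp(cq^{-1/(d-1)})\bigr)\to0$.
\end{lem}

\begin{proof}
For finite $A\subseteq\zz^d$, let $\langle A\rangle$ be its BP closure with immunity ignored. A box $Q$ is \emph{spanned} by $A$ if $\langle A\cap Q\rangle=Q$. We use the standard fact \cite{AL} that $\langle A\rangle$ is a union of boxes spanned by $A$.

The \emph{length} of a box is the number of sites on its longest side. Cut a box $Q$ of length $k$ across that side into $\lceil k/2\rceil$ slabs of thickness $2$, the last one possibly of thickness $1$. A site of a slab has at most one neighbor in the rest of $Q$, so a spanning set meets every slab. Let $\Lambda=[-\ell,\ell]^d$ with $\ell=\lfloor cq^{-1/(d-1)}\rfloor$, where $c$ is such that $2q(2\ell+1)^{d-1}\le e^{-2}$ for small $q$. Then a box of length $k$ in $\Lambda$ is spanned by $\eta$ with $\mu$-probability at most
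\[
(2qk^{d-1})^{k/2}\le e^{-k}.
\]
At most $k^{2d}$ boxes of length $k$ contain $0$, so dominated convergence gives $\mu(0\in\langle\eta\cap\Lambda\rangle)\to0$, uniformly in $\omega$. Also, the event $W$ that $\eta$ spans a box of length at least $\ell$ in $\Lambda$ has $\mu(W)\le|\Lambda|^2e^{-\ell}$.

Suppose that $0\notin\langle\eta(0)\cap\Lambda\rangle$ and $\tau_0\le t$. Consider the first flip after which $0\in\langle\eta\cap\Lambda\rangle$. It infects a site $x\in\Lambda$, and this site has a neighbor outside $\Lambda$, since otherwise a legal flip at $x$ would not change the closure. After the flip some spanned box in $\Lambda$ contains $0$. This box also contains $x$, or it would have been spanned before. Thus the flip leads into $W$. By reversibility, the expected number of flips in $\Lambda$ that lead into $W$ during $[0,t]$ is at most $t|\Lambda|\mu(W)$. This tends to $0$ for $t=e^{\ell/2}$.
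\end{proof}

\section{KCM on polluted $\zz^2$}

The lower bound in Theorem \ref{thm:z2} is Lemma \ref{lem:lower}. For the upper bound, take $L$ as in \eqref{eq:L} and the sheet $\Sigma=\zz^2$, with $p$ the identity.

The gates of $\Lambda_v$ are the $36L$ segments of $2r+1$ sites that run just outside the four sides of the squares $\Sigma_v(r)$, for $4L\le r<13L$. Suppose that $\Sigma_v(r)$ is infected and each of its four segments contains an infected site. In an unpolluted block, BP then fills the segments, and after them the four corners of $\Sigma_v(r+1)$. Hence the sheet is $L$-spreading.

Lemma \ref{lem:peierls}(b) applies to the set of polluted $v$ with $\delta=(56L+1)^2\pi$. So this set is heavy with $\nu$-probability at most $CL^2\pi$, and Proposition \ref{prop:sheet} completes the proof of Theorem \ref{thm:z2}.

\section{KCM on polluted $\zz^3$}

The lower bound in Theorem \ref{thm:z3} is again Lemma \ref{lem:lower}. For the upper bound we need a spreading sheet that avoids most immune sites. Let $e_1,e_2,e_3$ be the unit vectors, and set
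\[
u=(1,1,1),\qquad h(x)=x_1+x_2+x_3,\qquad p(x)=(x_1-x_3,\,x_2-x_3).
\]
We call $h(x)$ the \emph{height} of $x$. Fix an integer $L\ge2$.

\begin{defn}
A \emph{flat down-set} is a set $D\subseteq\zz^3$ such that $D-e_i\subseteq D$ for $i=1,2,3$ and $\{h\le2-L\}\subseteq D\subseteq\{h\le L\}$. Its \emph{surface} is
\[
\Sigma=\{x\in D:\ x+u\notin D\}.
\]
\end{defn}

On such a surface $|h|\le L$. Every lattice line in direction $u$ meets $\Sigma$ exactly once, so $(\Sigma,p)$ is a sheet provided that $0\in\Sigma$. The class of these surfaces is invariant under permutations of the coordinates and under translations by vectors of height $0$. It is also invariant under $x\mapsto-x$, because $-\Sigma$ is the surface of the flat down-set $\{x:u-x\notin D\}$.

The intersection of $\Sigma$ with a large cube around the origin is roughly a hexagon. The next claim moves one of its six sides.

\begin{claim}\label{claim:face}
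Let $\Sigma$ be the surface of a flat down-set $D$, and let $r\ge2L$. Let $Q=\prod_{i=1}^3[-a_i,b_i]$ with all $a_i,b_i\in\{r,r+1\}$. Obtain $Q'$ from $Q$ by increasing one of these six numbers from $r$ to $r+1$, and put $F=\Sigma\cap(Q'\setminus Q)$. There is a set $P\subseteq F$ of at least $L$ sites such that, if $F\subseteq\susc$ and $\xi$ contains $\Sigma\cap Q$ and meets $P$, then $F\subseteq[\xi]_F$.
\end{claim}

\begin{proof}
By symmetry we may assume that $b_3$ is increased. We first check that
\begin{equation}\label{eq:face}
F=\{y\in\Sigma:\ y_3=r+1,\ y_1\ge-a_1,\ y_2\ge-a_2\}.
\end{equation}
Indeed, for $y$ on the right side, $y_1=h(y)-y_2-y_3\le L\le b_1$, and likewise $y_2\le b_2$.

For $j\in\zz$, let $y^j$ be the highest point of $D$ on the line $\{y_3=r+1,\ y_1-y_2=j\}$. Thus $y^j\in D$ and $y^j+e_1+e_2\notin D$. Since $D$ is a down-set, both $y^j$ and $y^j-e_3$ are in $\Sigma$. Moreover $y^j-e_2\in D$ and $y^j+2e_1+e_2\notin D$, so
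\[
y^{j+1}\in\{y^j-e_2,\ y^j+e_1\}.
\]
The points $y^j$ therefore form a nearest-neighbor path along which $y_1$ never decreases and $y_2$ never increases. By \eqref{eq:face}, the set $P$ of those $y^j$ that lie in $F$ is a connected piece of this path. It contains every $y^j$ with $|j|<L$, since the first two coordinates of such a point satisfy
\[
\tfrac12\bigl(h(y^j)-r-1\pm j\bigr)\ge\tfrac12(-2L-r)\ge-r.
\]

Each $y\in P$ has the infected neighbor $y-e_3\in\Sigma\cap Q$. So, starting from one infected site of $P$, BP infects all of $P$. If $y\in F\setminus P$, then $y+e_1+e_2\in D$. In that case $y+e_1$ and $y+e_2$ are in $D$, hence in $\Sigma$ (as $y+u\notin D$), hence in $F$ by \eqref{eq:face}. The sites of $F\setminus P$ can thus be infected in order of decreasing height.
\end{proof}

For $v\in\zz^2$ let $z_v=3L(2v_1-v_2,\,2v_2-v_1,\,-v_1-v_2)$. This point satisfies $h(z_v)=0$ and $p(z_v)=9Lv$.

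\begin{lem}\label{lem:spread}
If the surface $\Sigma$ of a flat down-set contains $0$, then it is $L$-spreading. Moreover, $\norm{x-z_v}\le29L$ for all $x\in\Lambda_v$.
\end{lem}

\begin{proof}
For $y\in\zz^3$ with $p(y)=(p_1,p_2)$ we have
\[
3y=h(y)u+(2p_1-p_2,\,2p_2-p_1,\,-p_1-p_2).
\]
Hence $\norm y\le\norm{p(y)}+L$ when $|h(y)|\le L$. We also have $\norm{p(y)}\le2\norm y$. Writing $H(r)=\{x\in\Sigma:\norm{x-z_v}\le r\}$ and taking $y=x-z_v$, we get
\[
H(2L)\subseteq\Sigma_v(4L),\qquad\Sigma_v(13L)\subseteq H(14L)\subseteq\Lambda_v\subseteq H(29L).
\]
We pass from $H(2L)$ to $H(14L)$ by $6\cdot12L$ applications of Claim \ref{claim:face}, translated to $z_v$. The $72L$ sets $P$ that they provide are the gates.
\end{proof}

It remains to choose the down-set. A \emph{walk} is a finite sequence of sites in which every step is either $x\to x-e_i$ for some $i$, or a \emph{jump} $x\to x+u$ from an immune site $x$. A \emph{climb} is a self-avoiding walk that ends strictly higher than it starts. A climb with $n$ steps makes more than $n/4$ jumps, all from distinct sites. So the $\nu$-probability that some climb with $n$ steps ends at a given site is at most
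\[
\delta_n=4^n\pi^{\lfloor n/4\rfloor+1}.
\]
Let $B^L$ be the set of $v\in\zz^2$ such that a climb with $\lceil L/3\rceil$ steps ends within distance $30L$ of $z_v$. Define
\[
G=\{\text{no climb ends at }u\}\cap\bigcap_{L\ge2}\{B^L\text{ is not heavy}\}.
\]

\begin{claim}\label{claim:G}
$\nu(G)\ge1-C\pi$.
\end{claim}

\begin{proof}
We may assume that $\pi\le4^{-5}$. The event $v\in B^L$ has probability at most $CL^3\delta_{\lceil L/3\rceil}$ and depends only on sites within distance $31L$ of $z_v$. If $\norm{v-w}>14$, then $\norm{z_v-z_w}\ge\frac92L\norm{v-w}>62L$. Thus Lemma \ref{lem:peierls}(b) applies to $B^L$, and
\[
\nu(G^c)\le\sum_{n\ge1}\delta_n+C\sum_{L\ge2}L^3\delta_{\lceil L/3\rceil}\le C\sum_{n\ge1}n^3\delta_n\le C\pi.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:surface}
For every $\omega\in G$ and $L\ge2$ there is a flat down-set whose surface contains $0$ and for which the set of polluted $v$ is not heavy.
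\end{lem}

\begin{proof}
Let $D$ be the set of endpoints of walks, possibly with no steps, that start in $\{h\le0\}$ and stay in $\{h\le L\}$. It is a flat down-set. By erasing loops, we may take these walks to be self-avoiding. We have $0\in D$, and $u\notin D$ because no climb ends at $u$. So $0$ lies on the surface of $D$.

Suppose that $x\in\Lambda_v$ is immune. Take a self-avoiding walk witnessing $x\in D$, and append the jump to $x+u$. Since $x+u\notin D$, we must have $h(x+u)>L$. The extended walk therefore has at least $\lceil L/3\rceil$ steps, and its endpoint is strictly higher than all its other sites. Its last $\lceil L/3\rceil$ steps form a climb, which ends within distance $29L+1$ of $z_v$ by Lemma \ref{lem:spread}. Thus every polluted $v$ belongs to $B^L$, which is not heavy.
\end{proof}

For $\omega\in G$ and $L$ as in \eqref{eq:L}, Lemmas \ref{lem:spread} and \ref{lem:surface} supply the sheet required by Proposition \ref{prop:sheet}. Together with Claim \ref{claim:G}, this proves Theorem \ref{thm:z3}.

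\section{Questions}

\begin{itemize}
\item Shapira and Slivken conjecture that $\log\tau_0$ is of order $q^{-1/2}$ in $\zz^3$, up to logarithms. Our droplet lives on one surface and needs diameter at least of order $q^{-1}$, so the argument does not reach this. Could a smaller droplet travel by changing surfaces?
\item Can the factor $\log^2(1/q)$ in \eqref{eq:main} be removed, as it can without pollution \cite{HMT}?
\item The proof of Lemma \ref{lem:pebble} uses only monotonicity of the constraint, bounded degree and small separators. For which other disordered KCMs does it give the right energy barrier?
\end{itemize}

\end{document}
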